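\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tribes}{\mathrm{Tribes}}

\title{Bounded indistinguishability under linear sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bounded independence fools combinatorial rectangles, constant-depth circuits, and halfspaces. Bounded \emph{indistinguishability}, the guarantee provided by secret sharing, does not. Bogdanov, Dinesh, Filmus, Ishai, Kaplan, and Srinivasan (ITCS 2022) asked whether the difference persists for simple sources, such as those sampled by linear maps, and showed that for linear sources and the OR function it disappears. We show that in general it persists. For every $k$, we construct a $k$-private linear secret sharing scheme whose secret is, with high probability, the OR of local tests on the shares. It follows that a read-once DNF of size $S$ can tell apart two $\Omega(\log^{1.56}S)$-indistinguishable linear sources with advantage $0.99$, although $O(\log S)$-wise independence fools it. For depth $d$ we obtain the exponent $d-0.44$, so that the Linial--Nisan exponent $d-1$ fails for linear sources at every depth $d\ge2$. Whether some polylogarithmic bound suffices remains open.
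\end{abstract}

\section{Introduction}

Suppose you have a secret bit to protect, and you do it by the book: you draw some random bits, apply a linear map, and check that no $k$ bits of the output say anything about the secret. You then learn that the adversary does not probe a few positions at all. It looks at the entire output, but can only run a very simple computation on it, say a small DNF formula. This may seem harmless, since the secret is a parity of more than $k$ bits and DNF formulas are notoriously bad at parities. Is it?

The relevant notion is bounded indistinguishability. Two random strings $X^0,X^1$ are \emph{$k$-indistinguishable} if they have the same distribution on every set of at most $k$ coordinates, and a random string is a \emph{linear source} if it is the image of uniform bits under an affine map over $\F$. Given a class of tests, we ask for the largest $k$ for which there exist linear sources $X^0,X^1$ and a test $f$ in the class such that
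\begin{itemize}
\item $X^0$ and $X^1$ are $k$-indistinguishable;
\item the \emph{advantage} $|\Pr[f(X^1)=1]-\Pr[f(X^0)=1]|$ is at least a positive constant.
\end{itemize}

Two extreme cases are well understood. If $X^0$ is uniform, this is the question of bounded independence, and for circuits of constant depth and size $S$ the answer is polylogarithmic in $S$~\cite{Bra10}. If the sources are arbitrary, then already the OR of $n$ bits allows $k=\Omega(\sqrt n)$~\cite{NS94,BIVW16}. The evidence so far placed linear sources with the first case. For them, $\lceil\log(1/\eps)\rceil+1$-indistinguishability limits the advantage of OR to $\eps$~\cite{BDF22}. Moreover, the best lower bound we are aware of for depth $d$ and constant advantage is $k=\Omega(\log^{d-1}S)$, which one gets by computing a parity outright. This is the exponent that Linial and Nisan~\cite{LN90} conjectured for bounded independence.

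Our results show that linear sources do \emph{not} obey the same bounds as bounded independence.

\subsection{Our results}

We start with ORs of local tests over large alphabets, that is, complements of combinatorial rectangles. These are fooled by $O(\log(1/\eps))$-wise independence whatever the alphabet~\cite{EGL98}, and by $O(\log(1/\eps))$-indistinguishable linear sources over bits. The natural common generalization turns out to be false: no bound depending only on $\eps$ suffices.

\begin{theorem}[Theorem~\ref{thm:or}, informal]
For every $k$ and $\eps$ there is a $k$-private linear secret sharing scheme, with shares of $O(k^{1.77}\log(1/\eps))$ bits, in which the secret equals the OR of one local test per share, except with probability $\eps$.
\end{theorem}

Our main result carries this over to bits, and to the simplest function of depth two. Let $\Tribes_w$ be the OR of $2^w$ ANDs, each on its own set of $w$ variables.

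\begin{theorem}[Theorem~\ref{thm:tribes} and Corollary~\ref{cor:depth}, informal]
There are $\Omega(w^{1.56})$-indistinguishable linear sources that $\Tribes_w$ distinguishes with advantage $0.99$. For every fixed $d\ge2$, circuits of depth $d$ and size $S$ achieve this advantage on some $\Omega(\log^{d-0.44}S)$-indistinguishable linear sources.
\end{theorem}

In contrast, $O(w)$-wise independence fools $\Tribes_w$ to any constant error, as one sees by applying~\cite{EGL98} to its blocks. In the terms of our opening example, a linear encoding that withstands $k$ probes may fall to a DNF of size $2^{O(k^{0.64})}$, whereas approximating a parity of $k$ uniform bits takes size $2^{\Omega(k)}$. The same construction shows that the $O(w)$ bound on the degree needed to approximate width-$w$ DNFs~\cite{LMN93} fails on affine subspaces (Corollary~\ref{cor:lmn}).

Finally, we consider halfspaces, which $\tilde O(1/\eps^2)$-wise independence fools regardless of the number of variables~\cite{DGJ10}.

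\begin{theorem}[Theorem~\ref{thm:maj}, informal]
For infinitely many $M$, there are $\Omega(\log^{1.58}M)$-indistinguishable linear sources on $M$ bits that Majority distinguishes with advantage $0.99$.
\end{theorem}

We stress what is not settled here. Our bounds are polylogarithmic, and so do not decide whether $\mathrm{AC}^0$ can distinguish $n^{0.9}$-indistinguishable linear sources, the most ambitious form of the question in~\cite{BDF22}. Nor do we claim that our exponents are optimal.

\subsection{Previous work}

That polylogarithmic independence fools DNFs was proved by Bazzi~\cite{Baz09}, with a shorter proof by Razborov~\cite{Raz09}. Braverman~\cite{Bra10} extended it to all of $\mathrm{AC}^0$, and Tal~\cite{Tal17} improved the exponent. Bogdanov, Ishai, Viola, and Williamson~\cite{BIVW16} introduced bounded indistinguishability and observed that it is dual to approximate degree. This duality yields strong lower bounds, but the sources it produces are not linear. Linear sources are the ones that occur in linear secret sharing, and resistance to low-depth tests is the concern of leakage-resilient computation~\cite{BIS19}.

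The closest work to ours is that of Bogdanov, Dinesh, Filmus, Ishai, Kaplan, and Srinivasan~\cite{BDF22}. Besides their bound for OR, they show that sources of logarithmic degree can be $\Omega(\sqrt n)$-indistinguishable and yet be distinguished by OR. They also show that a positive answer for linear sources and $\mathrm{AC}^0$ would imply a conjecture of Servedio and Viola~\cite{SV12} on the hardness of inner product. Hardness of inner product for constant-depth circuits with preprocessing has recently been established through matrix rigidity (see~\cite{CQW26}), but no implication back to general linear sources is known.

Two of our ingredients are classical: sharing recursively along a tree~\cite{BL88}, and coset coding~\cite{OW84}. The sharing step we place at each node arranges for all false witnesses to occur on the same rare event. It is similar in spirit to the covering-code approximations of parity of Blais and Tan~\cite{BT15}, and to Kakeya-type sets over small fields~\cite{KLSS11}.

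\medskip\noindent\textbf{Organization.} Section~\ref{sec:prelim} contains two lemmas on privacy. The main construction is in Section~\ref{sec:or}. We apply it to circuits in Section~\ref{sec:circuits}, and treat Majority in Section~\ref{sec:maj}.

\section{Preliminaries}\label{sec:prelim}

Logarithms are binary. For $a,z\in\F^n$, we write $|z|$ for the Hamming weight and $a\odot z$ for the coordinatewise product. We will use the constants
\[
\lambda=\log\tfrac43=0.4150\ldots,\qquad \beta=1+\tfrac1\lambda=3.4094\ldots,\qquad c=\tfrac{1}{\log\beta}=0.5651\ldots
\]

A \emph{linear scheme} with $m$ parties and $\ell$-bit shares is an $\F$-linear map that takes a secret $u\in\F$ and a uniformly random string to shares $x_1,\dots,x_m\in\F^\ell$. It is \emph{$k$-private} if the joint distribution of any $k$ shares does not depend on $u$. When $\ell=1$, the outputs on $u=0$ and $u=1$ are then $k$-indistinguishable linear sources.

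We will build schemes along a tree whose leaves all have depth $t$. Each node $\alpha$ has a value $x_\alpha$, and the value of the root is $u$. Each internal node also has its own independent random \emph{pad} $y_\alpha$, and the values of its children are fixed functions of $(x_\alpha,y_\alpha)$. The shares are the values of the leaves.

\begin{lemma}\label{lem:tree}
Suppose that for every internal node $\alpha$, once $x_\alpha$ is fixed, the joint distribution of the values of any $r$ children does not depend on $x_\alpha$. Then the scheme is $((r+1)^t-1)$-private.
\end{lemma}
\begin{proof}
We show by induction on $h$ that if $\alpha$ has height $h$ and $L$ is a set of fewer than $(r+1)^h$ leaves below it, then the distribution of the values on $L$ is the same for every fixed $x_\alpha$. For $h=0$ the set $L$ is empty.

For $h\ge1$, call a child of $\alpha$ \emph{heavy} if at least $(r+1)^{h-1}$ leaves of $L$ lie below it. There are at most $r$ heavy children. Given $x_\alpha$ and $y_\alpha$, the values below different children are independent, as they use different pads. By induction, their distribution below a child that is not heavy does not depend on that child's value. Hence the distribution of the values on $L$ depends on $x_\alpha$ only through the joint distribution of the values of the heavy children, which is the same for all $x_\alpha$.
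\end{proof}

\begin{lemma}\label{lem:encode}
In a $k$-private scheme, replace each share $x$, independently, by a random bit string any $b$ coordinates of which are uniform whatever $x$ is. Then the concatenated strings for $u=0$ and $u=1$ are $((k+1)(b+1)-1)$-indistinguishable.
\end{lemma}
\begin{proof}
A set of fewer than $(k+1)(b+1)$ coordinates meets at most $k$ of the strings in more than $b$ positions. On the other strings it sees uniform bits, independent of everything else. On these at most $k$ strings it sees a randomized function of at most $k$ shares.
\end{proof}

\section{ORs of local tests}\label{sec:or}

In this section the tests have the form $\bigvee_j[x_j\in S_j]$, for arbitrary sets $S_j\subseteq\F^\ell$. We bound the amount of privacy that a linear scheme needs in order to fool them.

\subsection{Upper bound}

For a fixed alphabet, bounded privacy is enough. This is a routine extension of the bound of~\cite{BDF22} for OR. We include it because it explains why the shares in our construction have to grow with $k$.

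\begin{proposition}
Let $b=\lceil2^\ell\ln(1/\eps)\rceil$. Against an $(\ell b+1)$-private linear scheme with $\ell$-bit shares, every OR of local tests has advantage at most $\eps$.
\end{proposition}
\begin{proof}
Fix the secret and read shares in rounds. Given the values read so far, share $j$ is uniform on an affine subspace $A_j$. Call $j$ \emph{live} if $\dim A_j\ge1$ and $A_j\cap S_j\ne\emptyset$. In each round we greedily pick live parties whose shares are conditionally mutually independent, until we have $b$ of them or none can be added, and we read their shares.

If we picked $b$ parties, we halt. In that case one of them passes its test, except with probability $(1-2^{-\ell})^b\le\eps$. Otherwise, every other live share was dependent on those just read, so its dimension drops. A party that is not live never becomes live. So if we have not halted after $\ell$ rounds, no party is live, and the values read determine the OR.

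Every step and every deduction above depends only on the joint distribution of at most $\ell b+1$ shares. The procedure, its conclusions, and the distribution of its transcript are therefore the same for both secrets. Since the transcript determines the OR except with probability $\eps$, the bound follows.
\end{proof}

\subsection{Lower bound}

We now show that once the shares may grow, no amount of privacy is enough.

\begin{theorem}\label{thm:or}
Let $t\ge1$, $0<\eps\le1/2$, and $s=\log(1/\eps)$. There is a $(2^t-1)$-private linear scheme with $2^N$ parties and $n$-bit shares, where
\[
\tfrac13\,s\beta^t\le n\le N\le3s\beta^t,
\]
and there are fixed strings $e_v\in\F^n$, one for each party $v$, such that (i)~if $u=1$, then with probability $1$ some party has $x_v=e_v$; and (ii)~if $u=0$, this happens with probability at most $\eps$.
\end{theorem}

The idea is to view $e_\alpha$ as a claim about the value of a node $\alpha$. Each node will pass its value to its children so that a single child learns nothing, a true claim always has a true claim among its children, and a false claim almost never does. Every level then doubles the privacy. The cost is that ``almost never'' must survive a union bound over all the nodes built so far, which multiplies the length of the shares by about $\beta$.

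\begin{proof}
Set $n_0=1$, $N_0=0$, and, for $1\le i\le t$,
\begin{equation}\label{eq:params}
n_i=\left\lceil\frac{N_{i-1}+s+i}{\lambda}\right\rceil,\qquad N_i=N_{i-1}+n_i.
\end{equation}
We take $n=n_t$ and $N=N_t$. For each $i$, fix a matrix $G_i\in\F^{n_i\times n_{i-1}}$ such that
\begin{equation}\label{eq:code}
\sum_{\delta\in\F^{n_{i-1}}\setminus\{0\}}2^{-|G_i\delta|}\le(2^{n_{i-1}}-1)\left(\tfrac34\right)^{n_i}.
\end{equation}
Such a matrix exists. Indeed, for a uniformly random $G_i$ and $\delta\ne0$ the vector $G_i\delta$ is uniform, so the right-hand side is the expectation of the left-hand side.

The nodes at depth $i$ are the $2^{N_i}$ sequences $(a_1,\dots,a_i)$ with $a_j\in\F^{n_j}$. A node $\alpha$ at depth $i-1$ has one child $\alpha a$ for each $a\in\F^{n_i}$, and a uniform pad $y_\alpha\in\F^{n_i}$. At the root we set $x_\emptyset=u$ and $e_\emptyset=1$, and then
\begin{equation}\label{eq:step}
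x_{\alpha a}=y_\alpha+a\odot G_ix_\alpha,\qquad e_{\alpha a}=a+a\odot G_ie_\alpha.
\end{equation}
The parties are the $2^N$ leaves. As $a$ is part of the name of a node, every value is a linear function of $u$ and the pads, and every $e_\alpha$ is a fixed string. For any fixed $x_\alpha$ the value of a single child is uniform. Lemma~\ref{lem:tree} with $r=1$ thus shows that the scheme is $(2^t-1)$-private.

To analyze the test, let $\delta_\alpha=x_\alpha+e_\alpha$. Adding the two equations in~\eqref{eq:step} gives
\begin{equation}\label{eq:delta}
\delta_{\alpha a}=y_\alpha+a+a\odot G_i\delta_\alpha,
\end{equation}
and we need to know whether some leaf $v$ has $\delta_v=0$.

\begin{claim}
If $u=1$, then some leaf $v$ has $\delta_v=0$.
\end{claim}
\begin{proof}
We have $\delta_\emptyset=0$. Whenever $\delta_\alpha=0$, equation~\eqref{eq:delta} gives $\delta_{\alpha a}=0$ for $a=y_\alpha$. Following these children leads to the required leaf.
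\end{proof}

\begin{claim}
If $u=0$, then with probability at least $1-\eps$ every node $\alpha$ has $\delta_\alpha\ne0$.
\end{claim}
\begin{proof}
Call a node $\alpha$ at depth $i-1$ \emph{bad} if $\delta_\alpha\ne0$ and $y_\alpha$ vanishes on the support of $G_i\delta_\alpha$. On any coordinate of that support, the last two terms of~\eqref{eq:delta} cancel, so $\delta_{\alpha a}$ agrees there with $y_\alpha$ \emph{for all $a$ simultaneously}. Consequently, if $\delta_\alpha\ne0$ and $\alpha$ is not bad, then $\delta_{\alpha a}\neq0$ for every child. Since $\delta_\emptyset=1$, it suffices to bound the probability that a bad node exists.

The pad $y_\alpha$ is independent of $\delta_\alpha$. Given a nonzero value of $\delta_\alpha$, the node is therefore bad with probability $2^{-|G_i\delta_\alpha|}$. For the root, this is at most $(3/4)^{n_1}$ by~\eqref{eq:code}, because $n_0=1$. For a node at depth $i-1\ge1$, the vector $\delta_\alpha$ is uniform on $\F^{n_{i-1}}$: by~\eqref{eq:delta}, it is its parent's pad plus a vector independent of that pad. So, again by~\eqref{eq:code},
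\[
\Pr[\alpha\text{ is bad}]=2^{-n_{i-1}}\sum_{\delta\ne0}2^{-|G_i\delta|}\le\left(\tfrac34\right)^{n_i}=2^{-\lambda n_i}.
\]
A union bound and~\eqref{eq:params} now give
\[
\Pr[\text{some node is bad}]\le\sum_{i=1}^t2^{N_{i-1}-\lambda n_i}\le\sum_{i=1}^t2^{-s-i}<\eps.\qedhere
\]
\end{proof}

It remains to estimate the lengths. From~\eqref{eq:params},
\[
\beta N_{i-1}+\frac s\lambda\le N_i\le\beta N_{i-1}+\frac{s+i}{\lambda}+1.
\]
Since $\beta-1=1/\lambda$, we have $\sum_{i\ge1}\beta^{-i}=\lambda$ and $\sum_{i\ge1}i\beta^{-i}=\lambda(1+\lambda)$. Unrolling the two inequalities, and using $s\ge1$, we get
\[
s(\beta^t-1)\le N_t\le\beta^t(s+1+2\lambda)\le3s\beta^t.
\]
Finally, $n_t\ge N_{t-1}$ and $\beta^t\ge3$, so $n_t\ge N_t/2\ge s\beta^t/3$.
\end{proof}

Taking $t=\lceil\log(k+1)\rceil$ gives a $k$-private scheme with shares of $O(k^{\log\beta}\log(1/\eps))$ bits, and $\log\beta<1.77$.

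\begin{remark}[Where the false witnesses go]
By privacy, the number of parties with $x_v=e_v$ has the same first $2^t-1$ moments under both secrets. When $u=0$, these moments come entirely from the event that some node is bad.
\end{remark}

\section{Constant-depth circuits}\label{sec:circuits}

We now return to sources of bits. Splitting the shares of Theorem~\ref{thm:or} into their bits would gain nothing, since a term would read $n$ bits while the privacy would still be only $2^t-1<n$. Instead, we encode each share so that learning \emph{anything} about it takes a constant fraction of the bits needed to learn all of it. A term then pays for one share, whereas a set of coordinates that depends on the secret must pay for $2^t$ of them.

\subsection{Depth two}

\begin{theorem}\label{thm:tribes}
Let $0<\eps\le1/2$, and let $w\ge41\log(1/\eps)$ be an integer. There are $k$-indistinguishable linear sources $X^0,X^1$, uniform on two cosets of the same subspace, with
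\[
k=\Omega\!\left(w\cdot\left(\frac{w}{\log(1/\eps)}\right)^{c}\right),
\]
such that $\Pr[\Tribes_w(X^1)=1]=1$ and $\Pr[\Tribes_w(X^0)=1]\le\eps$.
\end{theorem}
\begin{proof}
Let $s=\log(1/\eps)$, and let $t$ be the largest integer with $12s\beta^t\le w$. Since $12\beta<41$, we have $t\ge1$ and $\beta^t\ge w/(41s)$. Consider the scheme of Theorem~\ref{thm:or} for this $t$, which satisfies $4n\le4N\le w$. We apply coset coding to its shares.

\begin{claim}
There is a matrix $H\in\F^{n\times4n}$ of rank $n$ such that, for every $x\in\F^n$, any $\lfloor4n/5\rfloor$ coordinates of a uniformly random solution $z$ of $Hz=x$ are uniform.
\end{claim}
\begin{proof}
Choose $H$ uniformly at random. By Hoeffding's inequality, a given nontrivial combination of its rows has weight at most $4n/5$ with probability at most $e^{-2(0.3)^2\cdot4n}=e^{-0.72n}<2^{-n}$. Hence for some $H$ all nontrivial combinations have weight greater than $4n/5$, and this $H$ has rank $n$. A nonzero vector $\theta$ of weight at most $4n/5$ then lies outside the row space. It is thus not orthogonal to $\ker H$, and $\langle\theta,z\rangle$ is an unbiased bit. Since all nonempty parities of the chosen coordinates are unbiased, these coordinates are uniform.
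\end{proof}

For each party $v$, independently draw a uniform solution $z_v$ of $Hz_v=x_v$. This is a linear operation, namely a fixed right inverse of $H$ applied to $x_v$, plus a uniform element of $\ker H$. By Lemma~\ref{lem:encode}, the strings $(z_v)_v$ for the two secrets are $k$-indistinguishable with
\[
k=2^t\left(\lfloor4n/5\rfloor+1\right)-1\ge\tfrac25\,2^tn\ge\tfrac2{15}\,s\,(\beta^t)^{1+c}\ge\tfrac2{15}\,s\left(\frac w{41s}\right)^{1+c},
\]
where we used $2^t=(\beta^t)^c$.

We now arrange these bits as an input $X^u$ to $\Tribes_w$. For each party $v$, and each of the $2^{3n}$ strings $\zeta$ with $H\zeta=e_v$, create the block
\[
\left(z_v+\zeta+1^{4n},\;1^{w-4n}\right)\in\F^w.
\]
This gives $2^{N+3n}\le2^w$ blocks, and we add all-zero blocks until there are exactly $2^w$. The result is an affine function of the secret and the randomness, so $X^0$ and $X^1$ are uniform on cosets of the same subspace. Each coordinate is a constant or a possibly negated bit of some $z_v$, so $X^0$ and $X^1$ are still $k$-indistinguishable.

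The block of $(v,\zeta)$ is all ones exactly when $z_v=\zeta$. As $Hz_v=x_v$, this holds for some $\zeta$ exactly when $x_v=e_v$. Thus $\Tribes_w(X^u)=\bigvee_v[x_v=e_v]$, and Theorem~\ref{thm:or} concludes the proof.
\end{proof}

Under the uniform distribution on the cube, a DNF of width $w$ is approximated to any constant error by a real polynomial of degree $O(w)$~\cite{Has86,LMN93}. On an affine subspace, polynomials of much larger degree may do essentially no better than the constant $1/2$.

\begin{corollary}\label{cor:lmn}
With $w$, $\eps$, and $k$ as in Theorem~\ref{thm:tribes}, there is an affine subspace $A$ such that every real polynomial $p$ of degree at most $k$ satisfies $\E_{x\in A}|\Tribes_w(x)-p(x)|\ge(1-\eps)/2$.
\end{corollary}
\begin{proof}
Let $A$ be the union of the two cosets, and let $g=\Tribes_w-p$. By indistinguishability, $\E\,p(X^0)=\E\,p(X^1)$. Hence $\E_{x\in A}|g(x)|\ge\frac12\left(\E\,g(X^1)-\E\,g(X^0)\right)\ge\frac{1-\eps}2$.
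\end{proof}

\subsection{Larger depth}

Each further layer buys one more logarithmic factor, so the gain over the Linial--Nisan exponent is preserved.

\begin{corollary}\label{cor:depth}
Fix $d\ge2$ and $0<\eps\le1/2$. For every sufficiently large $S$, there are $\Omega(\log^{d-1+c}S)$-indistinguishable linear sources that some AND/OR circuit of depth $d$ and size at most $S$ distinguishes with advantage at least $1-\eps$.
\end{corollary}
\begin{proof}
For $d=2$ this is Theorem~\ref{thm:tribes}. For $d\ge3$, replace each bit of those sources by $w^{d-2}$ uniform bits conditioned on having that bit as their parity. The sources remain linear. By Lemma~\ref{lem:encode} with $b=w^{d-2}-1$, they are $\Omega(w^{d-1+c})$-indistinguishable.

The parity of $w^{d-2}$ bits has a circuit of depth $d-1$ and size $2^{O(w)}$ with an AND gate on top. To see this, use a $w$-ary tree of parities of depth $d-2$, write its levels alternately as CNFs and DNFs (computing each parity and its negation), and merge adjacent layers of the same type. Substitute these circuits into $\Tribes_w$ and merge the two layers of ANDs. The result has depth $d$ and size $2^{O(w)}$, so we may take $w=\Theta(\log S)$.
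\end{proof}

\section{Majority}\label{sec:maj}

A test that can count may exploit cancellations, and this allows a simpler sharing step which triples the privacy at each level.

\begin{theorem}\label{thm:maj}
Let $t\ge1$ and $0<\eps\le1/2$. There is a $(3^t-1)$-private linear scheme with an odd number $M$ of one-bit shares, where $\log M\le2^t(\lceil\log(1/\eps)\rceil+2)$, such that for each secret $u$, with probability at least $1-\eps$,
\[
\sum_v(-1)^{x_v}=(-1)^{t+u}.
\]
In particular, Majority has advantage at least $1-2\eps$ on a pair of $\Omega\big((\log M/\log(1/\eps))^{\log3}\big)$-indistinguishable linear sources.
\end{theorem}
\begin{proof}
Let $s=\lceil\log(1/\eps)\rceil$, $N_0=0$, $n_i=N_{i-1}+s+i$, and $N_i=N_{i-1}+n_i$. Then $N_t=\sum_{i=1}^t2^{t-i}(s+i)\le2^t(s+2)$. A node $\alpha$ at depth $i-1$ has a uniform pad $y_\alpha\in\F^{n_i}$ and one child for each \emph{nonzero} $a\in\F^{n_i}$, whose value is the bit
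\[
x_{\alpha a}=x_\alpha+\langle a,y_\alpha\rangle.
\]
The number of leaves is $M=\prod_i(2^{n_i}-1)\le2^{N_t}$, which is odd. Two distinct nonzero vectors over $\F$ are linearly independent, so the values of any two children are uniform for every fixed $x_\alpha$. Privacy follows from Lemma~\ref{lem:tree} with $r=2$.

There are at most $2^{N_{i-1}}$ nodes at depth $i-1$, so the probability that some pad is zero is at most $\sum_i2^{N_{i-1}-n_i}=\sum_i2^{-s-i}<\eps$. If $y_\alpha\ne0$, then $\sum_{a\ne0}(-1)^{\langle a,y_\alpha\rangle}=-1$, and therefore
\[
\sum_{a\ne0}(-1)^{x_{\alpha a}}=-(-1)^{x_\alpha}.
\]
Applying this identity at each of the $t$ levels proves the theorem.
\end{proof}

\end{document}
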